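# ISOMETRIES OF IDEAL SPACES: HILBERT FIBRES AND FOUR WEIGHTED SHIFTS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

We find the form of a surjective linear isometry $Q$ between two arbitrary ideal Banach function spaces, real or complex. No symmetry, order continuity or Fatou property is assumed. Every such space splits canonically into Hilbert fibres. When the fibres of the domain are single points, a complex isometry is a weighted shift $u\mapsto q\cdot u\circ\varphi$, and a real isometry is a sum of at most **four** weighted shifts. The number four is best possible. For general fibres, almost every value $(Qu)(t)$ either has this form or depends on a single fibre.

Zaidenberg [Za] obtained the weighted shift representation for complex symmetric spaces other than $L_2$, and for complex "projection provided" spaces without $L_2$-components. His closing comments point out the difficulty of the real case and ask in which lattices all isometries preserve disjointness. We treat the real case for all ideal spaces. We answer the question for complex ideal spaces with order continuous norm or the Fatou property.

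In the complex case, Hilbert components were studied by Kalton and Wood [KaWo] and by Stachó [St]. Kalton [Ka2] proved that the Hermitian operators on any complex Banach lattice span a $C^*$-algebra. Our complex statements are close to this theory, and the main novelty is the real case. There, Kalton and Randrianantoanina [KaRa] settled symmetric spaces on $[0,1]$; see also [Ra1], and [Ra2] for spaces of Hilbert-valued functions. Guo and Huang [GuHu] recently treated order continuous symmetric spaces of infinite measure. Sequence spaces were analysed through Coxeter groups by Skorik and Zaidenberg [SkZa]. We know of no earlier result for general real non-atomic spaces. As a consequence we also obtain the real symmetric case on intervals, finite or infinite, with no condition on the norm beyond excluding $L_2$.

From [KaRa] we borrow the use of sign conditions to force proportionality, the representing measures, and the idea of multiplying terms by composition. The alternative "finite or Euclidean" for reflection groups, and the device in Lemma 1, come from [SkZa]. The new step is that sign changes on small sets act, at almost every point, as reflections of a finite-dimensional space.

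## HILBERT FIBRES

Measure spaces $(\Omega,\Sigma,\mu)$ are standard Borel and $\sigma$-finite, and atoms are allowed. Passing to an equivalent measure, we take $\mu(\Omega)=1$. Sets, functions and unions are understood modulo null sets. A property holds *for large sets* if it passes to subsets and holds for sets of measure arbitrarily close to $1$. Countably many such properties hold simultaneously for large sets.

Let $E$ be an ideal Banach space with support $\Omega$. Its associate spaces are $E'$ and $E''$, with norms $\|\cdot\|'$ and $\|\cdot\|''$ (see [Zaa]). The norms $\|\cdot\|$ and $\|\cdot\|''$ agree on $E$ if $E$ is order continuous or has the Fatou property. We have $\chi_A\in E\cap E'$ for large $A$.

Denote by $f^\circ\in E'$ the order continuous part of $f\in E^*$. The map $f\mapsto f^\circ$ is a linear contraction commuting with multiplications. By the Yosida–Hewitt theorem [YoHe], $f=f^\circ$ on $L_\infty(A)$ for large $A$.

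A pair $(x,f)\in E\times E^*$ is *norming* if $\|x\|=\|f\|=f(x)=1$. Then so is $(\sigma x,\bar\sigma f)$ whenever $|\sigma|=1$. Hence $|f(\chi_Ax)|+|1-f(\chi_Ax)|\le1$ for all $A$, which gives
$$xf^\circ\ge0.\tag1$$

A *Lozanovskii pair* consists of strictly positive $x\in E''$ and $f\in E'$ with $\|x\|''=\|f\|'=\int xf=1$. Its *slope* is $f/x$. Every strictly positive probability density $h$ is the product $xf$ of such a pair [Lo], [Gi]. Since $\log r\le r-1$,
$$\int h\log\frac{|z|}{x}\le0,\qquad\int h\log\frac{|g|}{f}\le0\qquad(\|z\|''\le1,\ \|g\|'\le1),\tag2$$
and the positive parts of the integrands are integrable.

**Definition 1.** A $\sigma$-algebra $\mathcal A\subset\Sigma$ is *Hilbertian*, with weight $w>0$, if $\|z\|''$ depends only on the conditional expectation $\mathbb E(w|z|^2\mid\mathcal A)$.

**Proposition 1.** *There is a smallest Hilbertian $\sigma$-algebra $\mathcal A(E)$. It is generated by the ratios of slopes, and any slope is a weight for it.*

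*Proof.* Fix a slope $w$. Let $\mathcal A$ be generated by the ratios of slopes, and put $\mathbb E=\mathbb E(\,\cdot\mid\mathcal A)$.

Let $h,h'$ be strictly positive probability densities with $\mathbb Eh=\mathbb Eh'$ and with $h/h'$, $h'/h$ bounded. Let $\lambda,\lambda'$ be corresponding slopes. We claim that $\int h\log(\lambda'/\lambda)=0$. Factor $h_i=h+\frac in(h'-h)$ as $x_if_i$, with slope $\lambda_i$, where $\lambda_0=\lambda$ and $\lambda_n=\lambda'$. By (2), the numbers
$$\alpha_i=\int h_i\log\frac{x_i}{x_{i-1}},\qquad\beta_i=\int h_i\log\frac{f_i}{f_{i-1}}$$
are non-negative. Their sum is at most $\int(h_i-h_{i-1})^2/h_{i-1}=O(n^{-2})$. Since $\lambda_i/\lambda_{i-1}$ is $\mathcal A$-measurable, $\beta_i-\alpha_i=\int h\log(\lambda_i/\lambda_{i-1})$. Summing over $i$ and letting $n\to\infty$ proves the claim.

Next we show that
$$\int(\mathbb E\,w|z|^2)^{1/2}\,(\mathbb E\,|g|^2/w)^{1/2}\le\|z\|''\|g\|'.\tag3$$
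We may assume that $z,g$ are strictly positive and of norm at most $1$. Replacing them by $\min(z,Mg/w)$ and $\min(g,Mwz)$, we may also assume that $wz/g$ and its inverse are bounded. Let $a,b$ be the two factors in the integrand and let $c=\int ab<\infty$. The densities
$$h=\frac{wz^2b}{ac},\qquad h'=\frac{g^2a}{wbc}$$
satisfy the conditions of the claim. By (2),
$$\int h\log\frac{\lambda ac}{wb}\le0,\qquad\int h'\log\frac{wbc}{\lambda'a}\le0.$$
Both logarithms are $\mathcal A$-measurable, so $h'$ may be replaced by $h$. Adding gives $2\log c\le0$, which is (3). By (3) and the conditional Cauchy–Schwarz inequality, $\mathcal A$ is Hilbertian.

Finally, let $\mathcal B$ be Hilbertian with weight $w'$, and let $(x,f)$ be a Lozanovskii pair. Take a set $D$ on which $x,f,w'$ and their inverses are bounded. Put $a^2=\mathbb E(\chi_Dw'x^2\mid\mathcal B)$ and $b^2=\mathbb E(\chi_Df^2/w'\mid\mathcal B)$. The function equal to $af/(bw')$ on $D$ and to $x$ elsewhere has norm $1$ in $E''$. Hence $\int ab\le\int_Dxf$. This is equality in the Cauchy–Schwarz inequality, so $f/(w'x)=b/a$ on $D$. Letting $D\uparrow\Omega$, we see that $f/(w'x)$ is $\mathcal B$-measurable. Thus $\mathcal A\subset\mathcal B$. ∎

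**Definition 2.** The *Hilbert fibres* of $E$ are the fibres of the factor map defined by $\mathcal A(E)$. The space is *free* if $\mathcal A(E)=\Sigma$.

**Proposition 2.** *There is a countable family of norming pairs such that every large set $A$ admits a subfamily $(x_k,f_k)$ with the following properties. On $A$ the functions $x_k$ and $f_k^\circ$ are positive, bounded and bounded away from zero. The ratios of the functions $\lambda_k=f_k^\circ/x_k$ generate on $A$ a $\sigma$-algebra containing the trace of $\mathcal A(E)$.*

*Proof.* Countably many Lozanovskii pairs suffice to generate $\mathcal A(E)$. Let $(x,f)$ be one of them. By the Hahn–Banach theorem, $x$ lies in the closure of the unit ball of $E$ in $L_1(f\,d\mu)$. Take $u_k$ in this ball converging to $x$, so that $f(u_k)\to1$.

The Bishop–Phelps–Bollobás theorem [Bo] gives norming pairs $(x_k,f_k)$ with $\|x_k-u_k\|\to0$ and $\|f_k-f\|\to0$. Along a subsequence, $x_k\to x$ and $f_k^\circ\to f$ a.e. Multiplying by unimodular functions, we make $x_k\ge0$. Then $f_k^\circ\ge0$ where $x_k>0$, by (1). Apply Egorov's theorem and discard finitely many terms of each sequence. ∎

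## THE DEFECT OF AN ISOMETRY

Fix a surjective linear isometry $Q:E_1\to E_2$, where $E_i$ is an ideal space on $\Omega_i$.

**Lemma 1.** *If $\chi_BQ$ vanishes on an order dense ideal $J$ of $\chi_AE_1$, then $\chi_AQ^{-1}\chi_B=0$ and $\chi_BQ\chi_A=0$.*

*Proof.* Let $y\in\chi_BE_2$. The sets $C\subset A$ with $\chi_CQ^{-1}y\in J$ exhaust $A$. For such $C$, the function $u=Q\chi_CQ^{-1}y$ vanishes on $B$. The isometry $(2\chi_B-1)(1-2Q\chi_CQ^{-1})$ sends $y+\tau u$ to $y+(\tau+2)u$. Iterating, we get $u=0$. This proves the first identity. The second follows by applying the first to $Q^{-1}$. ∎

Let $\Theta(A)$ be the union of the supports of the functions $Qu$, $u\in\chi_AE_1$. By Lemma 1 it is enough to use an order dense ideal of such $u$. In particular, $\Theta$ commutes with countable unions.

Call a bounded bilinear form $m$ on $L_\infty(A)\times L_\infty(B)$ *normal* if $\sup_{|b|\le1}|m(a_n,b)|\to0$ whenever $a_n\to0$ boundedly in measure, and likewise in the other variable. Grothendieck's theorem [Pi] gives states $\alpha,\beta$ and a constant $c$ with
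$$|m(a,b)|^2\le c\,\alpha(|a|^2)\,\beta(|b|^2).$$
Applying the Yosida–Hewitt theorem to $\alpha$ and $\beta$, we see that every bounded form is normal on large rectangles.

Hence large rectangles $A\times B\subset\Omega_1\times\Omega_2$ are *good* in the following sense:

- $\chi_A\in E_1\cap E_1'$ and $\chi_B\in E_2\cap E_2'$;
- $A$ admits pairs $(x_k,f_k)$ as in Proposition 2;
- the forms $\int b\,Qa$, $\int a\,Q^{-1}b$ and $f_k(aQ^{-1}b)$ are normal.

For any norming pair $(x,f)$ of $E_1$ and $a\in L_\infty(\Omega_1)$, put
$$\xi(a)=Q(ax),\qquad\eta(a)=\big((Q^{-1})^*(af)\big)^\circ,\qquad v(a)=\big(\xi(a),\overline{\eta(\bar a)}\big).$$
We write $v(C)$ for $v(\chi_C)$, and $v_t$ for the value at $t\in\Omega_2$. Isometries preserve norming pairs, so (1) gives
$$\xi(\sigma)\,\eta(\bar\sigma)\ge0\qquad(|\sigma|=1).\tag4$$
A normal functional coincides with its order continuous part. So, whenever the form $f(aQ^{-1}b)$ is normal on $A\times B$,
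$$\int b\,\eta(a)=f(aQ^{-1}b)=\int af^\circ\,Q^{-1}b\qquad(a\in L_\infty(A),\ b\in L_\infty(B)).\tag5$$
On a good rectangle define $T:L_\infty(A)\to L_1(B)$ by $\int b\,Ta=\int a\,Q^{-1}b$. For the pairs $(x_k,f_k)$, formula (5) says that $\eta(a)=T(af_k^\circ)$ on $B$.

**Definition 3.** The *defect set* $N(x,f)$ is the union, over all $C,C'\subset\Omega_1$, of the sets $\{t:\det(v_t(C),v_t(C'))\ne0\}$.

**Lemma 2.** *In the complex case every defect set is null.*

*Proof.* Let $|\sigma|=1$, $v(\sigma\chi_C)=(p_1,q_1)$ and $v(\sigma\chi_{C^c})=(p_2,q_2)$. By (4), at almost every point,
$$(p_1z+p_2)\overline{(q_1z+q_2)}\ge0\qquad\text{for all }|z|=1.$$
Hence $p_2\bar q_1=\overline{p_1\bar q_2}$. The numbers $X=p_1\bar q_1$ and $Y=p_2\bar q_2$ satisfy $XY=|p_1q_2|^2$ and $X+Y\ge2|p_1q_2|$, so they are real. Therefore
$$|p_1q_2-p_2q_1|^2=2XY-2\operatorname{Re}X\bar Y=0.$$
Since $\sigma$ is arbitrary on $C$ and on $C^c$, the determinant vanishes for disjoint sets. By bilinearity it vanishes for all sets. ∎

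**Proposition 3.** *Let $A\times B$ be good and let $C\in\mathcal A(E_1)$. Then*
$$B\cap\Theta(A\cap C)\cap\Theta(A\setminus C)\subset\bigcup_kN(x_k,f_k).$$

*Proof.* Let $B_0$ be the part of $B\cap\Theta(A)$ outside these defect sets, and put $\tilde Tu=\overline{T\bar u}$. For fixed $k$, the vectors
$$v(u/x_k)=(Qu,\tilde T(\lambda_ku)),\qquad u\in L_\infty(A),$$
are collinear on $B_0$. So $\tilde T(\lambda_ku)=c_k\,Qu$ on $B_0$ for some function $c_k$.

If $c_k=0$ on $D\subset B_0$, then $\chi_AQ^{-1}$ vanishes on $L_\infty(D)$, and $D$ is null by Lemma 1. Thus, for $r=\lambda_k/\lambda_l$ and $\tilde r=c_k/c_l$,
$$Q(ru)=\tilde r\,Qu\quad\text{on }B_0,\qquad u\in L_\infty(A).$$
The functions $r\in L_\infty(A)$ that admit such an $\tilde r$ form a unital algebra. By normality it is closed under bounded convergence in measure. Hence it contains $r=\chi_{A\cap C}$. The corresponding $\tilde r$ is idempotent, so $\Theta(A\cap C)$ and $\Theta(A\setminus C)$ do not meet in $B_0$. ∎

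## REFLECTIONS

In this section the scalars are real. Fix a norming pair $(x,f)$ and put $N=N(x,f)$. Let $\mathcal R$ be a countable algebra of Borel subsets of $\Omega_1$ that separates points and contains enough sets to exhaust $N$. We enlarge it when necessary. A *sign* is a function $1-2\chi_C$ with $C\in\mathcal R$. For almost every $t$, the map $v_t:\mathcal R\to\mathbb R^2$ is additive, and its values span the plane exactly when $t\in N$.

**Lemma 3.** *For almost every $t\in N$, the function $v_t$ has finite variation on $\mathcal R$.*

*Proof.* Let $\pi_n$ be refining finite partitions generating $\mathcal R$. For large $B$, the integrals $\int_B|v(\sigma)|$ are bounded uniformly over all signs. By Khintchine's inequality and Fatou's lemma, for almost every $t$ there are a number $M$ and a subsequence along which $\sum_{C\in\pi_n}|v_t(C)|^2\le M$. Fix such a $t$ and suppose that the variation is infinite.

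Let $\rho>0$. The cells with $|v(C)|>\rho$ contribute at most $M/\rho$ to the variation. Let $Z_n$ be the set of sums $\sum a_Cv(C)$, $|a_C|\le1$, over the other cells. It is convex and symmetric. It contains vectors $L_ne_n$ with $|e_n|=1$ and $L_n\to\infty$, and we may assume $e_n\to e$. Every point of $Z_n$ has a representation in which all but two coefficients are $\pm1$. It is therefore within $2\rho$ of a signed sum.

For a fixed sign $\sigma$ and large $n$, write $v(\sigma)=h_n+z_n$, where $h_n$ comes from the first group of cells and $z_n\in Z_n$. The $z_n$ are bounded. For each real $\tau$ we eventually have
$$(1-|\tau|/L_n)z_n+\tau e_n\in Z_n.$$
Add $h_n$ and use (4). It follows that $v(\sigma)+\tau e$ is within $2\rho$ of the cone $K=\{(p,q):pq\ge0\}$.

Letting $\rho\to0$, we obtain a unit vector $e$ such that all the lines $v(\sigma)+\mathbb Re$ lie in $K$. A line in $K$ passes through the origin. So all values of $v_t$ are parallel to $e$, and $t\notin N$. ∎

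Call $A\times B$ *regular* if $\chi_A\in E_1$, $\chi_B\in E_2$, the operators
$$\chi_BQ:L_\infty(A)\to L_\infty(B),\qquad\chi_AQ^{-1}:L_\infty(B)\to L_\infty(A)$$
are bounded, and the forms $\int b\,Qa$ and $\int a\,Q^{-1}b$ are normal. This notion is symmetric in $Q$ and $Q^{-1}$. The two operators are then given by essentially unique Borel families of signed measures of bounded variation:
$$Qa(t)=\int_Aa\,d\kappa_t,\qquad Q^{-1}b(s)=\int_Bb\,d\nu_s.\tag6$$
To see this, embed $A$ or $B$ in the Cantor set, apply the Riesz theorem to a countable dense set of continuous functions, and extend by normality (cf. [Ka1]). A given null set is null for almost all of these measures.

For $C\subset A$ put
$$d_t(C)=\int_C\nu_s(\{t\})\,d\kappa_t(s).$$
A partition $C_1,\dots,C_n\in\mathcal R$ of $\Omega_1$ is *admissible* if $C_1,\dots,C_{n-1}\subset A$. We write $d_j=d_t(C_j)$ for $j<n$, and $d_n=1-\sum_{j<n}d_j$. For a sign $\delta$ constant on the blocks, put $d(\delta)=\sum_j\delta(C_j)d_j$.

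**Lemma 4.** *Let $A\times B$ be regular. For almost every $t\in B$ and every admissible partition, all $d_j$ are non-negative. Moreover, any signs $\delta_1,\dots,\delta_l$ constant on the blocks satisfy*
$$F:=-\sum_{p\ge1}(-2)^p\!\!\sum_{i_1<\dots<i_p}\!\!\eta(\delta_{i_1})\,d(\delta_{i_1}\delta_{i_2})\cdots d(\delta_{i_{p-1}}\delta_{i_p})\,\xi(\delta_{i_p})\ge0.\tag7$$

*Proof.* Fix the partition and put $\hat\delta=Q\delta Q^{-1}$. By (6), the operator $\chi_B\hat\delta$ on $L_\infty(B)$ is represented by measures whose mass at the point $t$ itself is $d(\delta)$.

Take refining finite partitions of $B$ that separate points. The variation of the measure at $t$ on the cell containing $t$, with $t$ removed, tends to zero. By Egorov's theorem it does so uniformly on a large set $B'\subset B$. So there are $\varepsilon_m\to0$ such that, whenever $D\subset B'$ lies in a cell of the $m$-th partition,
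$$|\hat\delta b-d(\delta)b|\le\varepsilon_m\|b\|_\infty\quad\text{on }D,\qquad b\in L_\infty(D).$$
Since $\hat\delta$ is an isometry, taking $b=\chi_D$ gives $|d(\delta)|\le1$. Hence $d_j\ge0$.

Put $y=Qx$ and $g=(Q^{-1})^*f$. Then $\hat\delta y=\xi(\delta)$ and $(g\circ\hat\delta)^\circ=\eta(\delta)$. Shrinking $B'$, assume that these functions are bounded on $B'$ and that $g\circ\hat\delta=\eta(\delta)$ on $L_\infty(B')$. The operators $R_i=1-2\hat\delta_i\chi_D\hat\delta_i$ are isometries. Expanding their product and using the estimate above, we find
$$0\le g(y)-g(R_1\cdots R_ly)=\int_DF+O(\varepsilon_m\mu(D)).$$
The constant is independent of $D$ and $m$, so $F\ge0$ a.e. on $B'$. ∎

We apply (7) simultaneously to the countably many pairs $(\sigma x,\sigma f)$, where $\sigma$ is a sign. Put
$$\Lambda=\Big\{\frac{3-\sqrt5}8,\ \frac14,\ \frac12,\ \frac{3+\sqrt5}8\Big\}.$$

**Lemma 5.** *Let $A\times B$ be regular. For almost every $t\in B\cap N$ the following holds. If an admissible partition has three blocks, all $d_j$ are positive, and at least two blocks contain sets with $v_t\neq0$, then $d_1,d_2,d_3\in\Lambda$.*

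*Proof.* Let $W\subset O(3)$ be generated by the reflections $r_\delta$ along the unit vectors $(\delta(C_j)\sqrt{d_j})_j$. Put $X=(\xi(C_j)/\sqrt{d_j})_j$ and $Y=(\eta(C_j)/\sqrt{d_j})_j$. The left side of (7) equals $\langle(1-r_{\delta_1}\cdots r_{\delta_l})X,Y\rangle$. Thus
$$\langle RX,Y\rangle\le\langle X,Y\rangle\qquad(R\in W).$$
The diagonal sign matrices normalize $W$. Together with $W$ they generate a group $\tilde W$, in which $W$ has finite index. This group is irreducible: a subspace invariant under the sign matrices is a coordinate subspace, and no proper non-zero coordinate subspace is invariant under $r_\delta$.

Suppose that $\tilde W$ is infinite. By irreducibility its closure contains $SO(3)$, and so does the closure of $W$. Hence $X$ and $Y$ are linearly dependent. Applying this to all pairs $(\sigma x,\sigma f)$, we get $\det(v(C),v(C'))=0$ whenever $C,C'\in\mathcal R$ lie in different blocks. Two blocks carry non-zero vectors, so all values of $v_t$ are collinear. This contradicts $t\in N$.

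So $\tilde W$ is finite. It contains $-1$, and its rotation subgroup is irreducible, hence tetrahedral, octahedral or icosahedral. All its rotations therefore have order at most $5$. The product of $r_\delta$ and the $j$-th coordinate reflection is a rotation through $2\arccos\sqrt{d_j}$. Thus $\arccos\sqrt{d_j}$ is one of $2\pi/5$, $\pi/3$, $\pi/4$, $\pi/5$. ∎

**Lemma 6.** *Let $A\times B$ be regular and let $x$ be bounded on $A$. For almost every $t\in B\cap N$, the measure $x\,d\kappa_t$ has finite support.*

*Proof.* Otherwise there are infinitely many disjoint sets $C_i\in\mathcal R$ in $A$ with $\xi_t(C_i)\ne0$. We have $d_t(C_i)\to0$. If infinitely many of these numbers are positive, two suitable sets $C_i$ and the complement of their union contradict Lemma 5. So we may assume that $d_t(C_i)=0$ for all $i$.

Use (7) with the two signs $1$ and $1-2\chi_{C_i}$, in both orders. It gives
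$$|\det(v(C_i),v(1))|\le2\xi(C_i)\eta(C_i)\le|v(C_i)|^2.$$
Apply this to the pairs $(\sigma x,\sigma f)$ with $\sigma=1$ on $C_i$, and average over two signs. For every $C\in\mathcal R$ we obtain
$$|\det(v(C_i),v(C\setminus C_i))|\le|v(C_i)|^2.$$
By Lemma 3, $v(C_i)\to0$ and $v(C\cap C_i)\to0$. Hence a limit direction of the vectors $v(C_i)$ is parallel to every $v(C)$. This contradicts $t\in N$. ∎

**Proposition 4.** *Let $A\times B$ be good and let $(x,f)$ be one of its pairs. On $B\cap N$, the operator $Q$ restricted to $L_\infty(A)$ is represented by measures $\kappa_t$, almost all supported by at most four points.*

*Proof.* **Step 1: reduction to a regular rectangle.** By Lemma 3 we may assume that $B\subset N$ and that the variation of $v_t$ is bounded on $B$. Then $Q(ax)$ and $T(af^\circ)$ are bounded on $B$ by a multiple of $\|a\|_\infty$. This holds for $\mathcal R$-simple $a$ supported in $A$, and by normality for all $a\in L_\infty(A)$.

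Since $x$ and $f^\circ$ are bounded below on $A$, both $\chi_BQ$ and $T$ map $L_\infty(A)$ boundedly into $L_\infty(B)$. In particular, the measures $\kappa_t$ exist. By duality, $\chi_AQ^{-1}$ extends to a bounded operator $L_1(B)\to L_1(A)$, and such operators are order bounded. Therefore $A'\times B$ is regular for large $A'\subset A$.

It suffices to bound the support of $\kappa_t$ in these sets $A'$. So we assume that $A\times B$ is regular. By Lemma 6, almost every $\kappa_t$ has finite support.

**Step 2: for almost every $t$, each atom of $\kappa_t$ has positive $d_t$-mass.** Suppose not. Then there are $C\in\mathcal R$, $C\subset A$, and $D\subset B$ of positive measure with the following property. For $t\in D$, the restriction of $\kappa_t$ to $C$ is a non-zero point mass at a point $\varphi(t)$, and $\nu_{\varphi(t)}(\{t\})=0$.

For $C'\in\mathcal R$ with $C'\subset C$, put $D'=D\setminus\varphi^{-1}(C')$. The operator $\chi_{D'}Q$ vanishes on $L_\infty(C')$, so $\chi_{C'}Q^{-1}\chi_{D'}=0$ by Lemma 1. This has two consequences.

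- For almost every $t\in D$, we have $v_t(C')=0$ whenever $\varphi(t)\notin C'$.
- For almost every $s\in C$, the measure $\nu_s|_D$ is carried by $\varphi^{-1}(s)$. It therefore has no atoms.

Now $\xi_t(C)\ne0$ and $t\in N$. By the first consequence there is a sign $\sigma$, constant on $C$, with $\det(v_t(C),v_t(\sigma))\ne0$. Reversing $\sigma$ on $C$ keeps this determinant and changes $\xi_t(\sigma)$. So we may also assume $\xi_t(\sigma)\ne0$. One $\sigma$ serves on a subset of $D$ of positive measure.

Replace $(x,f)$ by $(\sigma x,\sigma f)$, and put $y=Qx$ and $g=(Q^{-1})^*f$. Shrinking $D$, we arrange that:

- $\det(v(C),v(1))$ has a constant non-zero sign on $D$;
- $y\ne0$ on $D$, and $y$, $g^\circ$ are bounded there;
- $g=g^\circ$ on $L_\infty(D)$.

Apply Lemma 6 to $Q^{-1}$, the pair $(y,g)$ and the regular rectangle $D\times C$. Let $v'=(\xi',\eta')$ be the corresponding functions on $\Omega_1$. Since $y\,d\nu_s$ has no atoms on $D$, almost every $s\in C$ either lies outside the defect set or satisfies $\nu_s|_D=0$. On the set of points of the second kind, $v'(D)=0$ by Lemma 1. In both cases $\det(v'(D),v'(1))=0$, that is,
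$$f^\circ\,Q^{-1}(\chi_Dy)=x\,\eta'(D)\quad\text{on }C.$$
Integrate over $C$. On the left use (5). On the right use (5) for $Q^{-1}$ and $g$, which applies because $g(bQa)=\int bg^\circ Qa$ is normal on this rectangle. We obtain
$$\int_D\xi(1)\eta(C)=\int_D\eta(1)\xi(C).$$
This contradicts the constant sign of the determinant.

**Step 3: counting the atoms.** Suppose that $\kappa_t$ has $n\ge5$ atoms. Choose an admissible partition with one atom in each block. All $d_j$ are positive by Step 2, and each block contains a set with $v_t\ne0$. Merging the blocks into three groups and applying Lemma 5, we get
$$d_i\in\Lambda,\qquad d_i+d_j\in\Lambda\quad(i\ne j).$$
The smallest $d_i$ is at most $1/5$, so it equals $\beta=(3-\sqrt5)/8$. But $\Lambda\approx\{0.095,\,0.25,\,0.5,\,0.655\}$ is disjoint from $\beta+\Lambda\approx\{0.191,\,0.345,\,0.595,\,0.75\}$. This contradiction completes the proof. ∎

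## MAIN THEOREM

**Theorem 1.** *Let $Q:E_1\to E_2$ be a surjective linear isometry between real or complex ideal Banach spaces.*

*(a) The set $\Omega_2$ splits into two parts $\Omega'$ and $\Omega''$. On $\Omega'$,*
$$(Qu)(t)=\sum_{j=1}^4q_j(t)\,u(\varphi_j(t)),\qquad u\in E_1,\tag8$$
*where the $q_j$ and $\varphi_j$ are Borel and $\varphi_j$ is nonsingular on $\{q_j\ne0\}$. On $\Omega''$,*
$$Q(\chi_Cu)=\chi_{\theta C}\,Qu,\qquad u\in E_1,\ C\in\mathcal A(E_1),\tag9$$
*where $\theta$ is a Boolean $\sigma$-homomorphism. In the complex case $\Omega'$ is null.*

*(b) Let $E_1$ be free. In the real case a formula (8) holds on all of $\Omega_2$. In the complex case*
$$(Qu)(t)=q(t)\,u(\varphi(t)),\qquad u\in E_1,\tag{10}$$
*with $q\ne0$ a.e. and $\varphi$ invertible.*

*(c) Let $E_1,E_2$ be symmetric spaces on intervals, finite or infinite, with Lebesgue measure. If the norm of $E_1$ is not proportional to the $L_2$-norm, then (10) holds over both fields.*

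*(d) Let $E$ be a complex ideal space with order continuous norm or the Fatou property. All isometries of $E$ onto itself preserve disjointness if and only if $E$ is free.*

*Proof.* (a) Put
$$\Omega'=\bigcup_{C\in\mathcal A(E_1)}\Theta(C)\cap\Theta(\Omega_1\setminus C),\qquad\Omega''=\Omega_2\setminus\Omega'.$$
Then (9) holds with $\theta C=\Theta(C)\cap\Omega''$, and $\theta$ preserves complements and countable unions.

Take good rectangles $A_m\times B_m$ increasing to $\Omega_1\times\Omega_2$. By Proposition 3, almost every $t\in\Omega'$ lies, for all large $m$, in $B_m$ and in the defect set of one of the pairs attached to $A_m$. In the complex case, Lemma 2 shows that $\Omega'$ is null.

In the real case, Proposition 4 gives measures on the sets $A_m$ supported by at most four points. They are consistent by uniqueness, and so define a measure $\kappa_t$ on $\Omega_1$ supported by at most four points. Listing its atoms in a Borel linear order gives (8) for $u\in\bigcup_mL_\infty(A_m)$.

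For an arbitrary $u\in E_1$, put $C_m=A_m\cap\{|u|\le m\}$. Let $D_m$ be the set of $t\in\Omega'$ whose atoms all lie in $C_m$. By Lemma 1, $\chi_{D_m}Q\chi_{\Omega_1\setminus C_m}=0$. Hence (8) holds for $u$ on $D_m$. These sets increase to $\Omega'$.

(b) Now $\theta$ is defined on all of $\Sigma_1$, so it is induced by a nonsingular Borel map $\varphi$. Take a strictly positive $e\in E_1$ and put $q=Qe/(e\circ\varphi)$. By (9) and uniform approximation, $Qu=q\cdot u\circ\varphi$ on $\Omega''$ when $u/e$ is bounded. Cutting by the sets $\{|u|\le me\}$ and using (9) again extends this to all $u$.

If the formula holds on all of $\Omega_2$, bijectivity of $Q$ gives $q\ne0$ a.e. It also makes $C\mapsto\varphi^{-1}(C)$ an isomorphism of measure algebras. Hence $\varphi$ is invertible.

(c) We first show that a symmetric space $E$ is free unless its norm is proportional to the $L_2$-norm. The algebra $\mathcal A(E)$ is invariant under measure preserving automorphisms. Suppose it contains a non-trivial set $C$. Exchanging subsets of $C$ and of its complement shows that it contains all sufficiently small subsets of both. So $E$ is free.

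If $\mathcal A(E)$ is trivial, then $\|\cdot\|''$ is a weighted $L_2$-norm, and the weight is constant by symmetry. Then $\|\chi_A\|\to0$ as the measure of $A$ tends to zero, since otherwise both norms would dominate a multiple of the $L_\infty$-norm. So the two norms agree on bounded functions with support of finite measure. By density, $E=L_2$ with a proportional norm.

A symmetric Hilbert space has a norm proportional to that of $L_2$ (see [Za]). Hence $E_1$ and $E_2$ are both free, and the complex case follows from (b).

In the real case, every surjective isometry $V$ among $E_1,E_2$ has the form (8). Let $n(V)\le4$ be the essential supremum of the number of atoms of its representing measures. We claim that, whenever $VY$ is defined, there is a measure preserving automorphism $\pi$ such that $\Pi u=u\circ\pi$ satisfies
$$n(V\Pi Y)\ge n(V)\,n(Y).$$

Put $n=n(V)$ and $m=n(Y)$. Let $G$ be a set of finite positive measure over which $Y$ has $m$ atoms. The maps giving these atoms are nonsingular. So there is a finite partition, each cell of which contains an atom for less than the fraction $1/(mn)$ of the points of $G$. We can therefore choose successively disjoint sets $G_1,\dots,G_n\subset G$ of positive measure such that the atoms over each $G_j$ lie in at most $m$ cells, with different cells for different $j$.

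Next choose disjoint sets $A_1,\dots,A_n$, with $A_j$ of measure at most that of $G_j$, such that $V$ has one atom in each $A_j$ over a set of positive measure. Any $\pi$ with $\pi(A_j)\subset G_j$ for all $j$ proves the claim.

Applying the claim along the chain $Q,Q^{-1},Q,Q^{-1},Q$ gives $n(Q)^3\le4$. Thus $n(Q)=1$, and (10) follows as in (b).

(d) Sufficiency is part of (b). Suppose that $\mathcal A(E)\ne\Sigma$. Let $w$ be a weight for $\mathcal A(E)$, and let $\mathbb E$ be the conditional expectation. Choose a large set $D$ on which $w$ and $1/w$ are bounded and the two algebras have different traces. Put
$$Pu=\chi_D\,\frac{\mathbb E(\chi_Dwu)}{\mathbb E(\chi_Dw)}.$$
This is an orthogonal projection on each fibre. The invertible operator $R=1+(i-1)P$ therefore preserves $\mathbb E(w|u|^2)$, and is an isometry of $E''$.

In the Fatou case $E=E''$. In the order continuous case, $E$ is the closure in $E''$ of the spaces $L_\infty(D')$ with $D'\supset D$ and $\chi_{D'}\in E$, and $R$ preserves each of them. So $R$ is an isometry of $E$ onto itself.

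Take $C\subset D$ outside the trace of $\mathcal A(E)$. Then $0<P\chi_C<1$ on a set of positive measure. On that set both $R\chi_C$ and $R\chi_{D\setminus C}$ have non-zero imaginary part. Hence $R$ does not preserve disjointness. ∎

*Comments.*

1. Four terms are needed, even on a non-atomic space. On $[0,1]\times\{1,2,3,4\}$ take the real norm
$$\|u\|=\int_0^1\max\Big(\max_i|u_i(t)|,\ \tfrac12\sum_i|u_i(t)|\Big)\,dt.$$
Every function $x$ with values in $[1,3]$ gives a Lozanovskii pair $(x/\|x\|,\tfrac12)$, so the space is free. The reflection $(Qu)_i=u_i-\frac12\sum_ju_j$ permutes the $24$ functionals $\pm u_i$ and $\frac12\sum_j\pm u_j$. It is therefore an isometry. Its matrix has no zero entry, so every representing measure has four atoms.

2. The hypothesis "projection provided" of [Za] cannot simply be deleted. For $p\ne2$, the space $L_p([0,1];\ell_2^2)$ has no $L_2$-components, yet it has isometries that do not preserve disjointness. For the spaces in (d), freeness is the exact replacement. There it follows from the hypotheses of [Za], since otherwise $P$ would be a Hermitian operator that is not a multiplication, contrary to [Za, Proposition 1]. For other spaces freeness is a condition on $\|\cdot\|''$, and we do not claim this implication.

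3. Formula (9) does not describe $Q$ inside a fibre. No formula of type (8) can hold there in general, because every fibrewise unitary operator is an isometry of $E''$. We have not treated non-separable measure algebras, or Banach lattices that are not ideal function spaces.

## Literature

[Bo] B. Bollobás, *An extension to the theorem of Bishop and Phelps*, Bull. London Math. Soc. **2** (1970), 181–182.

[Gi] T. A. Gillespie, *Factorization in Banach function spaces*, Indag. Math. **43** (1981), 287–300.

[GuHu] T. Guo, J. Huang, *Characterization of surjective isometries on symmetric function spaces and its noncommutative counterpart: the real case*, arXiv:2608.24567.

[Ka1] N. J. Kalton, *The endomorphisms of $L_p$ $(0\le p\le1)$*, Indiana Univ. Math. J. **27** (1978), 353–381.

[Ka2] N. J. Kalton, *Hermitian operators on complex Banach lattices and a problem of Garth Dales*, J. London Math. Soc. (2) **86** (2012), 641–656.

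[KaRa] N. J. Kalton, B. Randrianantoanina, *Surjective isometries on rearrangement-invariant spaces*, Quart. J. Math. Oxford (2) **45** (1994), 301–327.

[KaWo] N. J. Kalton, G. V. Wood, *Orthonormal systems in Banach spaces and their applications*, Math. Proc. Cambridge Philos. Soc. **79** (1976), 493–510.

[Lo] G. Ya. Lozanovskii, *On some Banach lattices*, Siberian Math. J. **10** (1969), 419–431.

[Pi] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. **49** (2012), 237–323.

[Ra1] B. Randrianantoanina, *Isometric classification of norms in rearrangement-invariant function spaces*, arXiv:math/9512206.

[Ra2] B. Randrianantoanina, *Isometries of Hilbert space valued function spaces*, arXiv:math/9411210.

[SkZa] A. Skorik, M. Zaidenberg, *On isometric reflexions in Banach spaces*, arXiv:math/9512204.

[St] L. L. Stachó, *Banach–Stone type theorem for lattice norms in $C_0$-spaces*, Acta Sci. Math. (Szeged) **73** (2007).

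[YoHe] K. Yosida, E. Hewitt, *Finitely additive measures*, Trans. Amer. Math. Soc. **72** (1952), 46–66.

[Zaa] A. C. Zaanen, *Integration*, North-Holland, Amsterdam, 1967, Chapter 15.

[Za] M. G. Zaidenberg, *A representation of isometries on function spaces*, arXiv:math/9512203.
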